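\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sw#1{{\sb{(#1)}}}
\def\su#1{{\sp{[#1]}}}
\def\KK{{\mathbb K}}
\def\ot{\otimes}
\def\id{\mathrm{id}}
\def\eps{\varepsilon}
\def\ro{\varrho}
\def\Aa{\mathcal A}
\def\Bb{\mathcal B}
\def\Cc{\mathcal C}
\def\Dd{\mathcal D}
\def\Kk{\mathcal K}
\def\Pp{\mathcal P}
\def\Uu{\mathcal U}
\def\Ww{\mathcal W}
\def\ant{\mathsf S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Covariant bialgebras and difference quotients]{Covariant bialgebras, free difference quotients and universal localisation}
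\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure theorem for all covariant bialgebras with identity, infinitesimal bialgebras included, is proved. No connectedness, antipode or finiteness is assumed. Every such bialgebra is obtained from its category of constants by splitting one short exact sequence universally and then localising; the coproduct is the free difference quotient with respect to the splitting. For Artinian algebras the localisation is shown to be dictated by a semistability condition, and this yields complete invariants. Covariant bialgebras that are skew fields are classified. A question of Brzezi\'nski about covariant Hopf algebras is answered: the fundamental theorem of covariant modules holds exactly when there is an antipode, and exactly for certain universal localisations of Kronecker algebras. The unital ones are classified by sets of orthogonal bricks, the smallest set giving the theorem of Loday and Ronco.
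\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to determine where the coproducts of infinitesimal bialgebras \cite{JonRot}, \cite{Agu}, and of the more general covariant bialgebras \cite{Brz}, come from. It turns out that all of them are difference quotients.

Let $A$ be an algebra with identity over a field $\KK$, and give $A\ot A$ its outer bimodule structure. A coassociative map $\Delta:A\to A\ot A$ makes $A$ a {\em covariant bialgebra} if
\begin{equation}\label{cov}
\Delta(ab)=\Delta(a)b+a\Delta(b)-aub,\qquad\mbox{where } u=\Delta(1).
\end{equation}
This says that
$$
\delta_1(a)=\Delta(a)-ua,\qquad \delta_2(a)=\Delta(a)-au
$$
are derivations, which is how the notion is introduced in \cite[Section~3.2]{Brz}. If $u=0$, then $A$ is an {\em infinitesimal bialgebra}; an identity can be adjoined to any infinitesimal bialgebra that lacks one. If $u=1\ot 1$, then $A$ is said to be {\em unital}. Frobenius algebras are examples with $\delta_1=\delta_2=0$ \cite{Abr}, and the associative Yang-Baxter pairs $(r,s)$ of \cite{Brz} give examples with $\Delta(a)=ar-sa$. A {\em covariant module} is a right $A$-module $M$ with a coassociative coaction $\ro:M\to M\ot A$ such that
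\begin{equation}\label{mod}
\ro(ma)=\ro(m)a+m\delta_1(a).
\end{equation}

The closest earlier structure results are the following. Voiculescu considered infinitesimal bialgebras containing an element $x$ with $\Delta(x)=1\ot1$. He showed that $x$ and $B=\ker\Delta$ generate a free product $B\langle x\rangle$ inside $A$ \cite[Section~4.5]{Voi2}, and that the invertible corepresentations are matrix resolvents of $x$ \cite[Proposition~1.4]{Voi1}. Loday and Ronco proved that a unital covariant bialgebra that is counital and conilpotent is a tensor algebra \cite{LodRon}. Brzezi\'nski asked whether covariant Hopf algebras should be defined by the validity of the fundamental theorem of Hopf modules, and noted a lack of examples other than $\KK$ \cite[Section~3.3]{Brz}.

Our starting point is that every covariant bialgebra has a canonical exact sequence of covariant modules,
$$
\xi:\quad 0\to V\to E\to W\to 0,\qquad V=(A,\delta_1),\quad W=(A,\Delta),
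$$
together with an $A$-linear splitting. The main result, Theorem~\ref{thm.main}, states that this splitting is a free variable over the morphisms of covariant modules, that $A$ is obtained from the resulting free extension by inverting morphisms, and that $\Delta$ is the difference quotient in this variable. We then determine which morphisms are inverted in three cases. If $A$ is right Artinian, they are given by a numerical semistability condition. Hence, up to isotopy, $A$ is determined by its abstract category of covariant modules, the sequence $\xi$ and a length function (Theorem~\ref{thm.artin}). For a quasitriangular matrix algebra these invariants reduce to a Rota-Baxter system. If $A$ is a skew field, we obtain a complete classification (Theorem~\ref{thm.field}). Finally, we characterise covariant Hopf algebras (Theorem~\ref{thm.hopf}) and list the unital ones (Theorem~\ref{thm.unital}).

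The field $\KK$ is arbitrary. Algebras are non-zero and have an identity unless stated otherwise, skew fields are $\KK$-algebras, and $\KK$ acts centrally on bimodules. Coalgebras and comodules need not be counital. Adjoining a counit shows that every comodule is still a union of finite-dimensional subcomodules. We write $\Delta(a)=a\sw1\ot a\sw2$ and $\ro(m)=m\sw0\ot m\sw1$. Categories and functors are $\KK$-linear, and categories to be localised are essentially small. If $K$ is a finite-dimensional vector space and $f$ is a morphism, then $\id_K\ot f$ is often written as $f$.

\section{Free difference quotients}\label{sec.free}
In this section we build covariant bialgebras from linear categories, by adjoining morphisms and inverses universally in the manner of \cite{Ber} and \cite{Coh1}.

\begin{definition}
Let $\Cc$ be an additive category and let $\xi$ be a pair of morphisms $i:V\to E$, $p:E\to W$ with $pi=0$. The {\em universal splitting} $\Cc\langle\xi\rangle$ is the category with the same objects, obtained by adjoining morphisms $j:W\to E$ and $t:E\to V$ subject only to
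\begin{equation}\label{split}
ti=1_V,\qquad pj=1_W,\qquad it+jp=1_E.
\end{equation}
For a set $\Sigma$ of morphisms of $\Cc\langle\xi\rangle$, the {\em universal localisation} $\Cc\langle\xi\rangle_\Sigma$ is obtained by adjoining their inverses.
\end{definition}

\begin{proposition}\label{prop.model}
Let $\Uu=\Cc\langle\xi\rangle_\Sigma$. There is a unique family of linear maps
$$
\partial:\Uu(M,N)\to\Uu(V,N)\ot\Uu(M,W),
$$
called the {\em free difference quotient}, that vanishes on $\Cc$ and satisfies
\begin{equation}\label{partial}
\partial(gf)=\partial(g)f+g\,\partial(f),\qquad \partial j=i\ot1_W,\qquad \partial t=-1_V\ot p.
\end{equation}
If $V\neq0$ in $\Uu$ and $\varphi:W\to V$ is an isomorphism in $\Uu$, then $\Uu(V,W)$ is a covariant bialgebra with product $a\varphi b$ and coproduct $\partial$.
\end{proposition}
\begin{proof}
The spaces $\Uu(V,N)\ot\Uu(M,W)$ form a $\Uu$-bimodule, and a derivation with values in it is a section of the corresponding square-zero extension of $\Uu$. The values \eqref{partial} respect the relations \eqref{split}, since
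$$
\partial(ti)=-1_V\ot pi=0,\qquad \partial(pj)=pi\ot1_W=0,\qquad \partial(it+jp)=-i\ot p+i\ot p=0.
$$
A morphism in a square-zero extension is invertible if its image in $\Uu$ is. Hence $\partial$ extends uniquely to $\Uu$, with $\partial(f^{-1})=-f^{-1}\partial(f)f^{-1}$.

The map $(\partial\ot\id-\id\ot\partial)\partial$ is again a derivation, because the two terms that involve both $\partial g$ and $\partial f$ cancel. It vanishes on $\Cc$, $j$ and $t$, so it is zero. Finally,
$$
\partial(a\varphi b)=\partial(a)\varphi b+a\varphi\,\partial(b)-a\varphi\,\partial(\varphi^{-1})\varphi b,
$$
which is \eqref{cov}, as $\varphi^{-1}$ is the identity of $\Uu(V,W)$.
\end{proof}

A change of $\varphi$ has the following effect.

\begin{definition}
Let $c$ be an invertible element of a covariant bialgebra $A$. The {\em isotope} $A_c$ is the coalgebra $A$ with the product $ac^{-1}b$. Two covariant bialgebras are {\em isotopic} if one is isomorphic to an isotope of the other.
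\end{definition}

The isotope is a covariant bialgebra with identity $c$ and first derivation $a\mapsto c\,\delta_1(c^{-1}a)$. As an algebra it is isomorphic to $A$ by $a\mapsto c^{-1}a$.

\begin{example}\label{ex.split}
Suppose that $\xi$ already has a splitting $j_0,t_0$ in $\Cc$. The general splitting is $j=j_0+ix$, $t=t_0-xp$. Thus $\Cc\langle\xi\rangle$ is $\Cc$ with a freely adjoined morphism $x:W\to V$, and $\partial x=1_V\ot1_W$.

(1) Let $\Cc$ consist of the finitely generated free modules over an algebra $B$, and let $V=W=B$. One obtains $B\langle x\rangle$ with the free difference quotient of \cite{Voi1}. For $B=\KK$ this is Newton's divided difference on $\KK[x]$.

(2) For a vector space $Q$, the {\em Kronecker category} $\Kk(Q)$ consists of the finite direct sums of two objects $V,W$ with
$$
\End(V)=\End(W)=\KK,\qquad \Hom(V,W)=0,\qquad \Hom(W,V)=Q.
$$
It is the category of finitely generated projective modules over the Kronecker algebra of $Q$. If $\chi$ is a non-zero functional on $Q$, then $\Kk(Q)$ is $\Kk(\ker\chi)$ with one free morphism adjoined. So $\Kk(Q)$ has a free difference quotient with
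\begin{equation}\label{kron}
\partial z=-\chi(z)\,1_V\ot1_W,\qquad z\in Q.
\end{equation}
\end{example}

\section{The structure theorem}
This section is divided into two parts. In the first we attach to a covariant bialgebra $A$ the data needed in Section~\ref{sec.free}. In the second we show that these data give back $A$.

\subsection{Constants and charts}
For any $\ro$ satisfying \eqref{mod}, put $\kappa_M=(\ro\ot\id-\id\ot\Delta)\ro$. Both $V=(A,\delta_1)$ and $W=(A,\Delta)$ satisfy \eqref{mod}, and expanding with \eqref{cov} and \eqref{mod} gives
$$
\kappa_M(ma)=\kappa_M(m)a+m\kappa_V(a).
$$
Taking $M=W$ and $m=1$ one finds that $\kappa_V=0$. Hence $V$ is a covariant module, and coassociativity of any $\ro$ need only be checked on generators of the module. Covariant modules form an Abelian category, whose kernels and cokernels are those of $A$-modules. Its morphisms, the $A$-linear colinear maps, will be called {\em constants}.

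Let $E=V\oplus W$ as an $A$-module, with inclusions $i,j$ and projections $t,p$, and define
\begin{equation}\label{E}
\ro(i(a)+j(b))=(i\ot\id)\delta_1(a)+(j\ot\id)\Delta(b)+i(1)\ot b.
\end{equation}
This satisfies \eqref{mod} and is coassociative on $i(1)$ and $j(1)$. The maps $i$ and $p$ are constants, and they form the exact sequence $\xi$ of the Introduction.

For an $A$-linear map $f:M\to N$ of covariant modules set
$$
\partial f=\ro f-(f\ot\id)\ro:M\to N\ot A.
$$
It vanishes exactly when $f$ is a constant. It is $A$-linear for the action on the last factor, so if $M$ is free of finite rank, it is an element of
$$
N\ot\Hom_A(M,A)=\Hom_A(V,N)\ot\Hom_A(M,W).
$$
Equations \eqref{partial} hold by the definition of $\partial$ and by \eqref{E}. If left multiplication by $a$ is viewed as a map $V\to W$, $V\to V$, $W\to W$ or $W\to V$, then $\partial a$ is, respectively, $\Delta(a)$, $\delta_1(a)$, $\delta_2(a)$ or
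$$
\nabla(a):=\delta_1(a)-au.
$$

\begin{remark}\label{rem.iso}
Every $A$-module is an $A_c$-module by $m\cdot a=mc^{-1}a$, and this leaves condition \eqref{mod} unchanged. The map $(a,b)\mapsto(c^{-1}a,b)$ identifies the sequence $\xi$ of $A_c$ with that of $A$. Thus isotopy preserves covariant modules, $\xi$ and $\partial$. The identity map $W\to V$ of $A_c$ corresponds to left multiplication by $c^{-1}$ for $A$.
\end{remark}

\begin{definition}
A {\em chart} is a constant $\gamma:\Gamma\to K\ot E$, where $K$ is a finite-dimensional vector space, such that $t\gamma:\Gamma\to K\ot V$ is bijective.
\end{definition}

For any constant $\gamma:\Gamma\to K\ot E$ and $z\in\Gamma$, equations \eqref{partial} give
\begin{equation}\label{dtg}
\partial(t\gamma)(z)=-\sum_l(k_l\ot1)\ot a_l,\qquad\mbox{where } p\gamma(z)=\sum_lk_l\ot a_l.
\end{equation}

\begin{lemma}\label{lem.chart}
For a finite-dimensional comodule $K$, let $\Gamma_K$ be the free module $K\ot A$ with the covariant coaction that extends the coaction of $K=K\ot1$.
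\begin{enumerate}
\item Constants $\Gamma_K\to M$ correspond, by restriction, to colinear maps $K\to M$.
\item The formula $\gamma_K(k\ot a)=k\ot i(a)+k\sw0\ot j(k\sw1a)$ defines a chart, natural in $K$.
\item Every chart $\gamma:\Gamma\to K\ot E$ becomes $\gamma_K$, for a unique coaction on $K$, when $\Gamma$ is identified with $K\ot A$ by $t\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from \eqref{mod}. By \eqref{E},
$$
\ro\gamma_K(k\ot1)=k\sw0\ot j(k\sw1)\ot k\sw2+k\sw0\ot i(1)\ot k\sw1=\gamma_K(k\sw0\ot1)\ot k\sw1,
$$
and $t\gamma_K$ is the identity map. This proves (2). In (3), write $p\gamma(k\ot1)=\sum_lk_l\ot a_l$. The coaction of $K\ot V$ vanishes on $k\ot1$, so \eqref{dtg} says that the coaction of $\Gamma$ sends $k\ot1$ to $\sum_l(k_l\ot1)\ot a_l$. Hence $K\ot1$ is a subcomodule and $\gamma=\gamma_K$.
\end{proof}

\subsection{Reconstruction}
The {\em category of constants} $\Cc$ of $A$ is the full subcategory of covariant modules isomorphic to finite direct sums of $W$, $E$ and the $\Gamma_K$. It contains $V$, since $i$ is a chart. Let $\Pp$ be the category with the same objects and all $A$-linear maps. The maps $j$ and $t$ define a functor $\Cc\langle\xi\rangle\to\Pp$. Let $\Sigma$ consist of those morphisms of $\Cc\langle\xi\rangle$ of the form
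\begin{equation}\label{sigma}
(t\gamma,g):M\to(K\ot V)\oplus N,\qquad \gamma,\ g \mbox{ in }\Cc,
\end{equation}
that are bijective in $\Pp$.

\begin{theorem}\label{thm.main}
For every covariant bialgebra $A$, the functor
$$
\Phi:\Uu=\Cc\langle\xi\rangle_\Sigma\to\Pp
$$
is an isomorphism of categories and commutes with $\partial$. In particular, $A$ is the covariant bialgebra $\Uu(V,W)$ of Proposition~\ref{prop.model}, where $\varphi$ is the identity map of $A$.
\end{theorem}
\begin{proof}
All composites below are taken in $\Uu$. Regard $k\in K$ as a constant $V\to K\ot V$. For a chart $\gamma:\Gamma\to K\ot E$ and a constant $g:\Gamma\to M$, put
$$
[g,\gamma,k]=g(t\gamma)^{-1}k\in\Uu(V,M),
$$
and let $G(M)$ be the set of all such morphisms. These expressions are modelled on the linear representations used in Cohn localisation \cite[Chapter~7]{Coh1}.

{\em Step 1: $G(M)$ is a subspace, which $\Phi$ maps bijectively to $\Pp(V,M)=M$.}
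Given $m\in M$, choose a finite-dimensional subcomodule $L$ containing $m$. Let $\mu_L:\Gamma_L\to M$ extend the inclusion, and set $\hat m=[\mu_L,\gamma_L,m]$. If $f:K\to L$ is colinear, then naturality in Lemma~\ref{lem.chart}(2) gives
\begin{equation}\label{nat}
\Gamma_f\,(t\gamma_K)^{-1}k=(t\gamma_L)^{-1}f(k).
\end{equation}
Hence $\hat m$ is independent of $L$ and linear in $m$. Clearly $\Phi(\hat m)=m$. Conversely, in any $[g,\gamma,k]$ we may assume that $\gamma=\gamma_K$. Then $g=\mu_L\Gamma_f$, where $f$ is the restriction of $g$ to $K$ and $L=f(K)$. By \eqref{nat}, $[g,\gamma,k]=\hat m$ with $m=f(k)$.

{\em Step 2: $G(M)=\Uu(V,M)$.}
Since $1_V=[1_V,i,1]$, it suffices to show that the spaces $G(M)$ are preserved by the generators of $\Uu$. For constants this is obvious.

To treat $t$, let $g:\Gamma\to E$. Then
$$
\gamma'=\begin{pmatrix}i&-g\\0&\gamma\end{pmatrix}:V\oplus\Gamma\to(\KK\oplus K)\ot E
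\qquad\mbox{has}\qquad
t\gamma'=\begin{pmatrix}1&-tg\\0&t\gamma\end{pmatrix}.
$$
So $\gamma'$ is a chart, and the first component of $(t\gamma')^{-1}(0,k)$ is $t[g,\gamma,k]$. Thus $tG(E)\subseteq G(V)$.

To treat $j$, let $g:\Gamma\to W$. Let $\Gamma'$ be the pullback of $p$ and $g$, with projections $g':\Gamma'\to E$ and $q:\Gamma'\to\Gamma$. The map $(tg',q):\Gamma'\to V\oplus\Gamma$ is bijective in $\Pp$. Hence $\gamma'=(g',\gamma q)$ is a chart, and $\Gamma'$ lies in $\Cc$. The morphism $v=(t\gamma')^{-1}(0,k)$ satisfies $tg'v=0$ and $qv=(t\gamma)^{-1}k$, so
$$
g'v=(it+jp)g'v=jgqv=j[g,\gamma,k].
$$
Thus $jG(W)\subseteq G(E)$.

It follows that every $\sigma:M\to N$ in $\Sigma$ maps $G(M)$ to $G(N)$. It does so bijectively by Step~1. Therefore $\sigma^{-1}G(N)\subseteq G(M)$.

{\em Step 3: every object is isomorphic in $\Uu$ to some $V^n$.}
In $\Uu$ we have $\Gamma_K\cong K\ot V$ and $E\cong V\oplus W$, so only $W$ needs attention. Write $\hat1=[g,\gamma,k]\in\Uu(V,W)$ and consider
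$$
\sigma=\begin{pmatrix}t\gamma&k\\ g&0\end{pmatrix}:\Gamma\oplus V\to(K\ot V)\oplus W.
$$
It has the form \eqref{sigma}, because $k=tik$. Row and column operations in $\Uu$ reduce it to the diagonal matrix with entries $t\gamma$ and $-\hat1$. Since $\Phi(\hat1)$ is the identity map of $A$, the morphism $\sigma$ lies in $\Sigma$. Hence $\hat1$ is invertible in $\Uu$.

The three steps show that $\Phi$ is bijective on all morphism spaces. It commutes with $\partial$ because \eqref{partial} holds in both categories.
\end{proof}

\begin{remark}\label{rem.split}
A section $j-ix$ of $p$ is a constant exactly when $\nabla(x)=1\ot1$. If such an $x$ exists, then $A$ is a localisation of $\Cc$ with $x$ freely adjoined, as in Example~\ref{ex.split}. This covers the situation of \cite{Voi1}, \cite{Voi2}, and describes the whole of $A$ there. It also covers every unital covariant bialgebra, with $x=-1$.
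\end{remark}

\begin{remark}\label{rem.frac}
The proof of Proposition~\ref{prop.model} applies to any further localisation of $\Uu$. Consequently $\Delta$ extends to every non-zero universal localisation of $A$. In particular it extends to the semisimple ring of fractions of a semiprime right Noetherian algebra, to which the next section applies.
\end{remark}

\section{Artinian covariant bialgebras}
The definition of $\Sigma$ refers to the underlying $A$-modules. In the first part of this section we show that for Artinian $A$ only their lengths matter. In the second part we classify the covariant bialgebras that are skew fields.

\subsection{Semistability}
The following lemma holds for every $A$. It says that $t\gamma$ can have a kernel only for a reason that is visible among the constants.

\begin{lemma}\label{lem.key}
Let $\gamma:\Gamma\to K\ot E$ be a constant and $Z=\ker(t\gamma)$. Let $L\subseteq K$ be the smallest subspace with $\gamma(Z)\subseteq L\ot E$, and let $\Gamma'=\gamma^{-1}(L\ot E)$. Then $t\gamma$ induces an exact sequence of $A$-modules
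$$
0\to Z\to\Gamma'\to L\ot V\to0.
$$
\end{lemma}
\begin{proof}
We need to show that the submodule $I=t\gamma(\Gamma')$ is the whole of $L\ot V$. Take $z\in Z$ and write $p\gamma(z)=\sum_lk_l\ot a_l$ with the $a_l$ linearly independent. Since $t\gamma(z)=0$ and $\Gamma'$ is a subcomodule, \eqref{dtg} gives
$$
\sum_l(k_l\ot1)\ot a_l=(t\gamma\ot\id)\ro(z)\in I\ot A.
$$
Hence $k_l\ot1\in I$ for all $l$. As $\gamma(z)=\sum_lk_l\ot j(a_l)$, the vectors $k_l$ obtained from all $z\in Z$ span $L$.
\end{proof}

Let $A$ be right Artinian. Write $\Aa$ for the Abelian category of covariant modules that are finitely generated over $A$, and $\ell(M)$ for the composition length of $M$ as an $A$-module. In analogy with \cite{Kin}, call a morphism $\gamma:\Gamma\to K\ot E$ in $\Aa$ {\em semistable} if
\begin{equation}\label{semi}
\ell\bigl(\gamma^{-1}(L\ot E)\bigr)\leq\ell(V)\dim L\qquad\mbox{for all subspaces } L\subseteq K,
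\end{equation}
with equality for $L=K$. The case $L=0$ shows that $\gamma$ is then a monomorphism.

\begin{theorem}\label{thm.artin}
Let $A$ and $A'$ be right Artinian covariant bialgebras.
\begin{enumerate}
\item The charts are exactly the semistable morphisms. Thus the coactions of $A$ on a finite-dimensional space $K$ correspond bijectively to the semistable subobjects of $K\ot E$.
\item $A$ and $A'$ are isotopic if and only if there is an equivalence $\Aa\to\Aa'$ that preserves $\ell$ and takes $\xi$ to a sequence isomorphic to $\xi'$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $\gamma$ is a chart, then $t\gamma$ embeds $\gamma^{-1}(L\ot E)$ in $L\ot V$, so $\gamma$ is semistable. Conversely, let $\gamma$ be semistable. In the notation of Lemma~\ref{lem.key}, $\ell(\Gamma')=\ell(V)\dim L+\ell(Z)$, so \eqref{semi} forces $Z=0$. Thus $t\gamma$ is an injective map between modules of equal length. The second statement follows from Lemma~\ref{lem.chart}.

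(2) Necessity follows from Remark~\ref{rem.iso}. Conversely, by (1) such an equivalence matches the charts, so it restricts to an equivalence $\Cc\to\Cc'$. A morphism \eqref{sigma} is bijective exactly when $g$ is an epimorphism in $\Aa$ and the restriction of $\gamma$ to $\ker g$ is a chart. Hence $\Sigma$ corresponds to $\Sigma'$, and we obtain an equivalence $\Uu\to\Uu'$ that commutes with $\partial$. By Theorem~\ref{thm.main}, $A$ and $A'$ differ only in the choice of $\varphi$.
\end{proof}

\begin{example}\label{ex.RB}
Let $A=\End(H)$ with $H$ finite-dimensional, and let $\Delta(a)=ar-sa$ for an associative Yang-Baxter pair $r=r\su1\ot r\su2$, $s=s\su1\ot s\su2$. By \cite{Brz}, the operators $R(a)=r\su1ar\su2$ and $S(a)=s\su1as\su2$ form a Rota-Baxter system, the product $a*b=R(a)b+aS(b)$ is associative, and $m\mapsto mr$ is a covariant coaction on every module $M$.

Any map satisfying \eqref{mod} has the form $\ro(m)=mr-\theta(m)$, where $\theta(m)=\theta'\ot\theta''$ is $A$-linear in the last factor. It is coassociative if and only if
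$$
(\theta\ot\id)\theta(m)=\theta'r\su1\ot r\su2\ot\theta''+\theta'\ot s\su1\ot s\su2\theta''.
$$
Giving $\theta$ is the same as giving the operators $\theta_b(m\ot h)=\theta'\ot b\theta''h$ on $M\ot_AH$, linearly in $b\in A$. The equation then reads $\theta_b\theta_c=\theta_{b*c}$. So $\Aa$ is the category of finite-dimensional representations of the algebra $(A,*)$, with no identity imposed, and $\ell$ is the dimension. The sequence $\xi$ is the representation
$$
b\mapsto\begin{pmatrix}R(b)&-b\\0&S(b)\end{pmatrix}.
$$
In this sense $(\Aa,\xi)$ extends the Rota-Baxter system of a Yang-Baxter pair to arbitrary covariant bialgebras.
\end{example}

\subsection{Skew fields}
For a ring $T$, a {\em $T$-field} is a skew field together with a homomorphism from $T$ whose image generates it. It is {\em universal} if it inverts every square matrix over $T$ that is inverted by some $T$-field. We use three results of Cohn.
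\begin{enumerate}
\item[(C1)] Two $T$-fields that invert the same square matrices are isomorphic over $T$ \cite[Section~7.2]{Coh1}.
\item[(C2)] Let $B$ be a skew field and $Q$ a $B$-bimodule containing $B$ as a sub-bimodule. The tensor ring of $Q$ over $B$, with $1\in Q$ identified with the identity, contains $Q$ and is a free ideal ring. It therefore embeds in a skew field that is a universal localisation of it \cite[Sections~2.4--2.6 and 7.5]{Coh1}.
\item[(C3)] The free product over $\KK$ of two skew fields embeds in its universal field, called the {\em field coproduct} \cite[Section~5.3]{Coh2}.
\end{enumerate}

\begin{definition}
A {\em datum} $(B_1,B_2,Q,\nabla)$ consists of skew fields $B_1,B_2$, a non-zero $(B_1,B_2)$-bimodule $Q$, and a bimodule map $\nabla:Q\to B_1\ot B_2$ whose kernel is either zero or one-dimensional on both sides. For $0\neq y\in Q$, let $T_y$ be the algebra generated by $B_1$, $B_2$ and $Q$, subject to their algebra and bimodule relations and to $y=1$.
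\end{definition}

To a covariant bialgebra $A$ that is a skew field we assign
\begin{equation}\label{datum}
B_1=\ker\delta_1,\qquad B_2=\ker\delta_2,\qquad Q=\{z\in A\mid\nabla(z)\in B_1\ot B_2\},
\end{equation}
together with the restriction of $\nabla$. Here $B_1$ and $B_2$ are the constant endomorphisms of $V$ and $W$, and $Q\subseteq\Hom_A(W,V)$. By Remark~\ref{rem.iso}, isotopy preserves \eqref{datum}, and any non-zero $y\in Q$ can be made equal to $1$ by an isotopy.

\begin{theorem}\label{thm.field}
The assignment \eqref{datum} is a bijection from isotopy classes of covariant bialgebras that are skew fields to isomorphism classes of data. If the isotope is chosen so that $y=1$, then $A$ is the universal $T_y$-field.
\end{theorem}
\begin{proof}
The covariant modules $V$ and $W$ are simple. By Schur's lemma $B_1$ and $B_2$ are skew fields and $\ker\nabla$ is of the required kind. Moreover, $V^m$ and $W^n$ are semisimple.

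{\em Generators.} By \eqref{E}, every $a\in A$ is a matrix coefficient of a finite-dimensional subcomodule $K\subseteq E$ containing $j(a)$. That is, $a$ is a linear combination of the entries of $X=p\gamma_K$, viewed as a map $K\ot V\to K\ot W$. For dual bases $e_l,e_l^*$ of $K$, coassociativity says that
$$
\partial X=\sum_lXe_l\ot e_l^*X.
$$
Substituting this in $\ro(Xv)=(X\ot\id)\ro(v)+(\partial X)(v)$ shows that the kernel and the image of $X$ are covariant submodules. Hence $X=\beta Y^{-1}\alpha$, where $\alpha:K\ot V\to V^d$ and $\beta:W^d\to K\ot W$ are constants with a constant section and retraction respectively, and $Y:W^d\to V^d$ is bijective. It follows that
$$
\partial(Y^{-1})=\sum_lY^{-1}\alpha e_l\ot e_l^*\beta Y^{-1},\qquad\mbox{and so}\qquad \partial Y=-\sum_l\alpha e_l\ot e_l^*\beta.
$$
Thus $Y$ has entries in $Q$. In particular $Q\neq0$, and \eqref{datum} is a datum. If $y=1$, then $B_1,B_2\subseteq Q$, and $Q$ generates the skew field $A$.

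{\em Ranks.} Let $Y:W^n\to V^m$ be any matrix over $Q$. We claim that
\begin{equation}\label{rank}
\operatorname{rank}Y=\min\,(m+n-m'-n'),
\end{equation}
the minimum being taken over all $m'\times n'$ zero blocks, possibly empty, of matrices in $GL_m(B_1)\,Y\,GL_n(B_2)$. For linear pencils in operators, a passage from kernels to zero blocks is used in \cite[Section~3]{MaiSpeYin}. Here it comes from Lemma~\ref{lem.key}.

The inequality $\leq$ is clear. Write $\partial Y=\sum_l\alpha e_l\ot e_l^*\beta$ for some $K$ and constants $\alpha:K\ot V\to V^m$, $\beta:W^n\to K\ot W$. By \eqref{partial}, the map $(e,w)\mapsto Yw+\alpha te$ is a constant on the covariant module
$$
\{(e,w)\in(K\ot E)\oplus W^n\mid pe=\beta w\}.
$$
Let $\Gamma$ be its kernel, with projections $\gamma:\Gamma\to K\ot E$ and $q:\Gamma\to W^n$. Then $q(\ker t\gamma)=\ker Y$. With $\Gamma'$ and $L$ as in Lemma~\ref{lem.key}, the covariant submodules $W'=q(\Gamma')$ and $V'=\alpha(L\ot V)$ satisfy $W'\supseteq\ker Y$ and $Y(W')=V'$. Therefore $\operatorname{rank}Y=n-\dim_AW'+\dim_AV'$. Choosing constant complements of $V'$ and $W'$ produces the required zero block.

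{\em Universality and injectivity.} Over any $T_y$-field, the right-hand side of \eqref{rank} is an upper bound for the rank of $Y$. Every square matrix over $T_y$ can be reduced to one with entries in $Q$ by adding an identity block and applying elementary operations, through repeated use of
$$
\begin{pmatrix}c+ab&0\\0&1\end{pmatrix}\sim\begin{pmatrix}c&a\\-b&1\end{pmatrix}.
$$
Hence $A$ is the universal $T_y$-field, which is unique by (C1). Furthermore, $u=-\nabla(1)$ and $\delta_1(z)=\nabla(z)+zu$ for $z\in Q$. These values determine the derivation $\delta_1$, and hence $\Delta$.

{\em Surjectivity.} Given a datum, we first find a skew field $F$ that contains $B_1$, $B_2$ and the bimodule $Q$, with a coassociative derivation $\delta:F\to F\ot F$ that vanishes on $B_1,B_2$ and extends $\nabla$.

If $\ker\nabla\neq0$, let $y$ generate it, and identify $B_1$ and $B_2$ with one skew field $B$ in such a way that $by=yb$. Take $F$ as in (C2), with $y=1$. The map $\nabla$ extends to a derivation of the tensor ring and then of its localisation $F$. It is coassociative because $(\delta\ot\id-\id\ot\delta)\delta$ is a derivation that vanishes on $Q$. If $\ker\nabla=0$, embed $B_1$ and $B_2$ in a skew field $B$ by (C3). The case just treated gives $F\supseteq B\langle x\rangle$ with $\delta x=1\ot1$. Embed $Q\subseteq B_1\ot B_2$ in $F$ by $b_1\ot b_2\mapsto b_1xb_2$, and choose any non-zero $y\in Q$.

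In both cases let $D\subseteq F$ be the skew field generated by $Qy^{-1}$, and put $A=y^{-1}D$. Note that $D$ contains $B_1$ and $yB_2y^{-1}$. The elements $z\in D$ with $\delta z\in D\ot A$ form a skew field containing $Qy^{-1}$. Hence $\delta(D)\subseteq D\ot A$, and then $\delta(A)\subseteq A\ot A$. With the product $ayb$, $A$ is therefore a skew field and a sub-bialgebra of an isotope of $F$. Its ring $\End_A(V\oplus W)$ is
$$
\Dd=\begin{pmatrix}D&Dy\\y^{-1}D&y^{-1}Dy\end{pmatrix},
$$
and $\partial:\Dd\to\Dd e_1\ot e_2\Dd$ is given by $\delta$ on each entry. Here $e_1,e_2$ are the diagonal idempotents, and $Q\subseteq e_1\Dd e_2$.

It remains to compute the datum of $A$. Let $\Bb\subseteq\Dd$ be $M_2(B)$ in the first case and $B_1\times B_2$ in the second. Let $\Omega$ be the kernel of the product $\Dd\ot_\Bb\Dd\to\Dd$, with the universal $\Bb$-derivation $dz=1\ot z-z\ot1$. There are bimodule maps
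$$
\Dd e_1\ot_{B_1}\nabla(Q)\ot_{B_2}e_2\Dd\longrightarrow\Omega\longrightarrow\Dd e_1\ot e_2\Dd,
$$
given by $\nabla(z)\mapsto dz$ and $dz\mapsto\partial z$. The first is surjective, since a derivation of $\Dd$ that kills $\Bb$ and $Q$ also kills $y^{-1}$ and $D$, and so is zero. The composite is injective, since $B_1$ and $B_2$ are skew fields. Hence the second map is injective, and $\ker\partial=\ker d$. This kernel is $\Bb$, because the semisimple ring $\Bb$ is a direct summand of the left $\Bb$-module $\Dd$. So the constants of $A$ are the prescribed ones.

Finally, suppose that $z\in e_1\Dd e_2$ has $\partial z\in B_1\ot B_2$. We have just seen that $\partial z\in\Dd\,\nabla(Q)\,\Dd$. Applying a right $B_1$-linear retraction $\Dd e_1\to B_1$ and a left $B_2$-linear retraction $e_2\Dd\to B_2$ gives $\partial z\in\nabla(Q)$. Therefore $z\in Q+e_1\Bb e_2=Q$.
\end{proof}

\begin{corollary}
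A unital covariant bialgebra that is a skew field is either the field coproduct of $\ker\delta_1$ and $\ker\delta_2$, or isotopic to the universal field of $B\langle x\rangle$ with the free difference quotient, where $B=\ker\delta_1$.
\end{corollary}
\begin{proof}
Since $\nabla(1)=-1\ot1$, we have $Q\cong(B_1\ot B_2)\oplus\ker\nabla$. If $\ker\nabla=0$, then $T_1$ is the free product of $B_1$ and $B_2$. Otherwise $T_y=B\langle x\rangle$ for a generator $y$ of $\ker\nabla$.
\end{proof}

\begin{corollary}
Let $\KK$ be algebraically closed, and let $A$ be a covariant bialgebra that is a commutative domain, with $\delta_1\neq0\neq\delta_2$. Then the field of fractions of $A$ is $\KK(x)$, and $\Delta$ is the Bezoutian
$$
\Delta(f)(x,x')=\frac{f(x)c(x')-c(x)f(x')}{x-x'}
$$
for some non-zero $c\in\KK(x)$.
\end{corollary}
\begin{proof}
By Remark~\ref{rem.frac} we may assume that $A$ is a field. If $b\in B_l$, then $\delta_l(ab)=\delta_l(ba)$ gives $\delta_l(a)(b\ot1-1\ot b)=0$ in the domain $A\ot A$. Hence $B_1=B_2=\KK$. Since $A\neq\KK$, the space $Q$ is two-dimensional and $\ker\nabla\neq0$. So an isotope $A_c$ is $\KK(x)$ with the divided difference, and transport along $f\mapsto c^{-1}f$ gives the formula.
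\end{proof}

\section{Covariant Hopf algebras}
In this section we answer the question of \cite[Section~3.3]{Brz}. As shown there, the functor $N\mapsto N\ot W$ from vector spaces to covariant modules has the right adjoint
$$
M\mapsto M^{coA}=\{m\in M\mid\ro(m)=mu\},
$$
and the counit of the adjunction is the action $M^{coA}\ot A\to M$.

\begin{definition}
A {\em covariant Hopf algebra} is a covariant bialgebra with a counit $\eps$ and a linear map $\ant:A\to A$, the {\em antipode}, such that
$$
\ant(a\sw1)a\sw2=a\sw1\ant(a\sw2)=\eps(a)1.
$$
\end{definition}

\begin{theorem}\label{thm.hopf}
For a covariant bialgebra $A$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] $A$ has a counit, and $N\mapsto N\ot W$ is an equivalence from vector spaces to counital covariant modules.
\item[(b)] $A$ is a covariant Hopf algebra.
\item[(c)] $A$ arises, as in Proposition~\ref{prop.model}, from a localised Kronecker category $\Kk(Q)_\Sigma$ with the difference quotient \eqref{kron}, where $\Sigma$ consists of square matrices $Y$ over $Q$ with $\chi(Y)$ invertible.
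\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Applying $\eps\ot\id$ to \eqref{cov} gives
$$
\eps(ab\sw1)b\sw2=q_ab,\qquad\mbox{where } q_a=(\eps\ot\id)(au).
$$
The left-hand side is colinear in $b$. So $q_a$ is a constant endomorphism of $W$, and it is a scalar by (a). Thus $\eps(ab)=q_a\eps(b)$, which shows that $\eps(1)\neq0$ and that $\eps/\eps(1)$ is an algebra map. All three statements are unaffected by rescaling $\Delta$, so we may assume that $\eps$ is an algebra map. Then
\begin{equation}\label{eps}
(\eps\ot\id)\delta_1=0,\qquad(\id\ot\eps)\delta_1(a)=a-\eps(a)1.
\end{equation}

By \eqref{eps}, the formula $(a\ot c)\cdot b=a\ot cb+\eps(c)a\delta_1(b)$ makes $M=A\ot A$ an $A$-module for which $\id\ot\eps:M\to A$ is linear. Since $\kappa_V=0$, the coaction $\id\ot\Delta$ makes $M$ a counital covariant module. For every $a$, the map $b\mapsto a\Delta(b)$ is a constant $W\to M$, so $Au\subseteq M^{coA}$. Applying $\id\ot\eps\ot\id$ to the equation that defines $M^{coA}$ gives the reverse inclusion. Hence $M^{coA}\cong A$, and (a) says that
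$$
A\ot A\to A\ot A,\qquad a\ot b\mapsto ab\sw1\ot b\sw2,
$$
is bijective. The left $A$-linear right colinear endomorphisms of $A\ot A$ form the opposite of the convolution algebra $\Hom(A,A)$, and this one corresponds to $\id_A$. So $\id_A$ has a convolution inverse.

(b)$\Rightarrow$(a). Applying $\delta_1$ to $\ant(a\sw1)a\sw2=\eps(a)1$ gives
$$
\delta_1(\ant(a\sw1))a\sw2=\ant(a\sw1)ua\sw2-1\ot a.
$$
Convolution with $\ant$ on the right turns this into
\begin{equation}\label{dS}
\nabla(\ant(a))=-\eps(a)\,1\ot1.
\end{equation}
For $m$ in a counital covariant module $M$, it follows that
$$
\ro(m\sw0\ant(m\sw1))=m\ot1+m\sw0\ant(m\sw1)u-m\ot1.
$$
So $m\mapsto m\sw0\ant(m\sw1)\ot m\sw2$ takes values in $M^{coA}\ot A$. It is inverse to the action, because $\ro(ma)=m\Delta(a)$ for $m\in M^{coA}$. The case $M=W$ gives $W^{coA}=\KK$, so the unit of the adjunction is bijective too.

(b)$\Rightarrow$(c). We compute the category $\Cc$ of Theorem~\ref{thm.main}. Since (a) holds, we may assume \eqref{eps}. The constant endomorphisms of $W$ are scalars by (a), and so are those of $V$ by \eqref{eps}. There is no non-zero constant $V\to W$, as $\Delta$ is injective. The constants $W\to V$ form the space $P=\ker\nabla$. By \eqref{dS} and Remark~\ref{rem.split}, $\xi$ splits.

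A finite-dimensional comodule $K$ is the direct sum of the image $K_1$ and the kernel $K_0$ of the colinear idempotent $(\id\ot\eps)\ro$. The coaction on $K_0$ is zero, so $\Gamma_{K_0}=K_0\ot V$. The coaction on $K_1$ is counital, so its matrix $X$ has the inverse $\ant(X)$, with $\ant$ applied entrywise. Hence the constant $p\gamma_{K_1}:\Gamma_{K_1}\to K_1\ot W$ is an isomorphism. Therefore $\Cc\simeq\Kk(P)$ and
$$
\Cc\langle\xi\rangle\simeq\Kk(Q),\qquad Q=\{z\in A\mid\nabla(z)\in\KK\,1\ot1\}.
$$
By \eqref{eps}, the functional $\chi$ is the restriction of $\eps$.

A morphism of $\Kk(Q)$ is a block triangular matrix with scalar diagonal blocks. Row and column operations reduce it to the direct sum of an identity and a morphism whose diagonal blocks vanish. If the latter is bijective over $A$, it must be a matrix $Y:W^n\to V^m$. Applying the algebra map $\eps$ shows that $m=n$ and that $\chi(Y)$ is invertible. So $\Sigma$ can be replaced by a set of such matrices.

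(c)$\Rightarrow$(b). Put $\Uu=\Kk(Q)_\Sigma$. The space $\Uu(V,W)$ is spanned by alternating products of entries of inverses and elements of $Q$. Since $Y_1^{-1}ZY_2^{-1}$ is a block of the inverse of $\left(\begin{smallmatrix}Y_1&-Z\\0&Y_2\end{smallmatrix}\right)$, it is spanned by the entries of matrices $X=Y^{-1}$ with $Y$ over $Q$. We may assume that $\chi(Y)=1$, and then $\Delta(X_{kn})=\sum_lX_{kl}\ot X_{ln}$.

Make $\KK\oplus Q$ an algebra with $Q^2=0$. The assignment $z\mapsto\chi(z)+z$ inverts $\Sigma$, so it defines a functor from $\Uu$ to free modules over $\KK\oplus Q$. Write its value on $a\in\Uu(V,W)$ as $\eps(a)-\ant'(a)$, where $\eps(a)\in\KK$ and $\ant'(a)\in Q$. As $(1+Y)^{-1}=1-Y$ over $\KK\oplus Q$, we obtain $\eps(X)=1$ and $\ant'(X)=Y$. Hence $\eps$ is a counit and $\ant(a)=\varphi^{-1}\ant'(a)\varphi^{-1}$ is an antipode.
\end{proof}

\begin{remark}
By \eqref{dS}, the map $\tau(a)=\ant(a\sw1)\ot a\sw2$ satisfies the three conditions on $\tau$ proposed in \cite[Section~3.3]{Brz}. There are no finite-dimensional examples other than $\KK$. Indeed, by \eqref{eps}, $\ker\eps$ is a counital covariant submodule of $V$, so it is a free $A$-module of codimension one in $A$.
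\end{remark}

The unital covariant Hopf algebras can be listed. For a vector space $P$, a {\em $P$-representation} is a finite-dimensional space $K$ with a linear map $Z:K\to K\ot P$, which we also view as a square matrix over $P$. The {\em trivial} representation is $(\KK,0)$. A full subcategory $\Ww$ of $P$-representations is {\em wide} if it is closed under kernels, cokernels and extensions. By \cite[Section~1.2]{Rin}, taking simple objects gives a bijection from wide subcategories to sets of isomorphism classes of {\em orthogonal bricks}. These are representations whose endomorphism rings are skew fields and between which there are no non-zero morphisms.

If $\Ww$ contains the trivial representation, let $H(P,\Ww)$ be the universal localisation of the tensor algebra $T(P)$ at the matrices $1-Z$ with $(K,Z)\in\Ww$. This is the case $Q=\KK\varphi\oplus P$, $\chi(\varphi)=1$, $\chi(P)=0$ of Theorem~\ref{thm.hopf}(c). So it is a unital covariant Hopf algebra, with $\Delta(z)=z\ot1+1\ot z$ for $z\in P$.

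\begin{theorem}\label{thm.unital}
Every unital covariant Hopf algebra is isomorphic to $H(P,\Ww)$, for a vector space $P$ and a wide subcategory $\Ww$ containing the trivial representation. The pair $(P,\Ww)$ is unique up to isomorphism: $P$ is the space of primitive elements and $\Ww$ is the category of finite-dimensional counital comodules.
\end{theorem}
\begin{proof}
Let $A$ be a unital covariant Hopf algebra. In the proof of (b)$\Rightarrow$(c), $P=\ker\nabla$ is the space of primitive elements and $Q=\KK1\oplus P$. Thus $A$ is the localisation of $T(P)$ at the matrices $1-Z$ that are invertible over $A$. Let $\Ww(A)$ consist of the corresponding representations. It contains the trivial one and is closed under extensions. The formulae $X=(1-Z)^{-1}$ and $Z=1-\ant(X)$ identify it with the category of finite-dimensional counital comodules, without changing the underlying spaces. So it is wide, and $A=H(P,\Ww(A))$.

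Now let $A=H(P,\Ww)$. The proof of (c)$\Rightarrow$(b) shows that $P$ embeds in $A$ and that $\ant(A)\subseteq\KK1\oplus P$. A primitive element $a$ has $\eps(a)=0$ and $\ant(a)=-a$, so it lies in $P$. It remains to prove that $\Ww(A)\subseteq\Ww$. This is an instance of the correspondence between wide subcategories and localisations of hereditary rings \cite{Sch}, \cite{KraSto}; we include a direct argument.

By \cite[Proposition~2.14]{DelMil}, an Abelian category with an exact faithful functor to finite-dimensional vector spaces is the category of finite-dimensional counital comodules of a counital coalgebra. Let $(C,\eps_C)$ be this coalgebra for $\Ww$. Then $C$ is a union of objects of $\Ww$, with a structure map $Z_C:C\to C\ot P$. It is injective as a comodule, and $\Hom(K,C)\cong K^*$ through $\eps_C$ for $K\in\Ww$. For any $P$-representation $(K,Z)$ consider
$$
\Psi_K:\Hom_\KK(K,C)\to K^*\oplus\Hom_\KK(K,C\ot P),\qquad f\mapsto\bigl(\eps_Cf,\ Z_Cf-(f\ot\id)Z\bigr).
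$$
We claim that $\Psi_K$ is bijective if and only if $K\in\Ww$.

Let $K\in\Ww$. The kernel of the second component of $\Psi_K$ maps isomorphically to $K^*$, so it suffices to show that this component is surjective. Any $h:K\to C\ot P$ takes values in $C_0\ot P$ for some $C_0\subseteq C$ in $\Ww$. It defines an extension $C_0\oplus K$ with the structure map $(c,k)\mapsto(Z_Cc+hk,Zk)$, which lies in $\Ww$. The inclusion $C_0\to C$ extends to a morphism $(c,k)\mapsto c+f(k)$, and then $h=Z_Cf-(f\ot\id)Z$.

Conversely, let $\Psi_K$ be bijective. Then $\Hom(K,C)\cong K^*$, so $K$ embeds in an object $K'$ of $\Ww$. Choose $K'$ of least dimension. The kernel of a morphism $K'\to C$ lies in $\Ww$, so the restriction map $\Hom(K',C)\to\Hom(K,C)$ is injective. Thus $\dim K'\leq\dim K$, and $K\in\Ww$.

For the trivial representation the claim says that $(\eps_C,Z_C):C\to\KK\oplus(C\ot P)$ is bijective. Make $C$ a right $T(P)$-module by letting $c\cdot z$ be the preimage of $(0,c\ot z)$. Right multiplication by $1-Z$ on $\Hom_\KK(K,C)$, followed by $(\eps_C,Z_C)$, is exactly $\Psi_K$. So $1-Z$ acts bijectively if and only if $K\in\Ww$. Therefore $C$ is an $A$-module, and $\Ww(A)\subseteq\Ww$.
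\end{proof}

\begin{example}~

(1) If the trivial representation is the only brick, then every $Z$ is nilpotent and $H(P,\Ww)=T(P)$. A counital conilpotent unital covariant bialgebra has an antipode and only one simple counital comodule, so this recovers the theorem of \cite{LodRon}.

(2) Add the bricks $(\KK,-z_l)$, where the $z_l$ form a basis of $P$. One obtains the group algebra of the free group on the elements $g_l=1+z_l$, with $\Delta(g_l)=g_l\ot1+1\ot g_l-1\ot1$.

(3) Instead, add the single brick $Z=\left(\begin{smallmatrix}z_1&z_2\\0&z_3\end{smallmatrix}\right)$. Then $1-z_1$ has a left inverse. It is not invertible, because $(\KK,z_1)\notin\Ww$. So a unital covariant Hopf algebra need not embed in an algebra of power series.
\end{example}

\section{Conclusions}
We have shown that every covariant bialgebra with identity is a localised free difference quotient. In general this presents the bialgebra in terms of its own constants. For skew fields and for unital covariant Hopf algebras it leads to a full list.

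For other Artinian algebras, Theorem~\ref{thm.artin} gives complete invariants $(\Aa,\xi,\ell)$, but we have not determined which triples occur. By Example~\ref{ex.RB}, an answer would have to account for all associative Yang-Baxter pairs in matrix algebras. Covariant bialgebras to which no identity can be adjoined, and the questions on Lie-algebraic Yang-Baxter pairs raised at the end of \cite{Brz}, are not treated here.

\end{document}
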